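\documentclass[12pt]{article}
\usepackage{amssymb,amsmath}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\qed}{\qquad$\Box$}
\newenvironment{proof}{\paragraph{Proof}}{\qed\medskip}
\newcommand{\In}{\mathop{\mathrm{in}}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\eps}{\varepsilon}
\renewcommand{\labelenumi}{(\alph{enumi})}

\begin{document}

\title{Almost all transitive groups of prime power degree have commuting invariant partitions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A finite transitive permutation group has the \emph{OB property} if its invariant partitions commute, and so form an orthogonal block structure. Anagnostopoulou-Merkouri, Bailey and Cameron asked how common it is for this property to fail. We answer their question for degree $n=p^k$, where $p$ is any fixed prime: the proportion of transitive groups without the OB property is $p^{-\Theta(n^2/k^2)}$.

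This follows from a description of a typical transitive group. Its Sylow $p$-subgroup has a system of blocks of bounded size, comparable with every other invariant partition, and permutes these blocks as a regular elementary abelian group. We also find the logarithm of the number of transitive groups with relative error $o(1/k)$.
\end{abstract}

\section{Introduction}

Let $G$ be a transitive permutation group of degree $n$. Following Anagnostopoulou-Merkouri, Bailey and Cameron~\cite{abc}, we say that $G$ has the \emph{OB property} if its invariant partitions commute as equivalence relations. It has the \emph{PB property} if, in addition, they form a distributive lattice.

The computations in~\cite{abc} show that most transitive groups of small degree have the OB property; in degree $16$, only $68$ out of $1954$ fail. Problem~6 of that paper asks how common the failures are. To answer this one must know what a typical transitive group looks like. The leading term in the logarithm of the number of groups is not enough, since it turns out to be the same for the groups with the property and those without it.

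We settle the problem when $n=p^k$, with $p$ a fixed prime and $k\to\infty$. Here is an outline of the results; the exact statement is Theorem~\ref{t:main}.
\begin{enumerate}
\item The number of transitive groups of degree $n$ is $p^{\delta^2/4+o(n^2/k^2)}$, where $\delta$ is an explicit integer of order $n/\sqrt k$.
\item Almost all of them have the OB property. The proportion which do not is $p^{-\Theta(n^2/k^2)}$.
\item In almost all of them, the lattice of partitions invariant under a Sylow $p$-subgroup is a projective geometry over $\F_p$ placed on top of a lattice of bounded size. In particular, almost no transitive $p$-group has the PB property.
\end{enumerate}

Section~\ref{s:prelim} contains background on partitions, products of chains and wreath products, and Section~\ref{s:hist} describes earlier work. In Section~\ref{s:mod} we count the submodules of a permutation module to second order. Section~\ref{s:pg} reduces the problem for groups to this count, and Section~\ref{s:misc} lists some open problems.

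Throughout, $k$ and $r$ are large, and constants may depend on $p$.

\section{Partitions, Chains and Wreath Products}\label{s:prelim}

\subsection{Partitions}

We use three facts from~\cite{abc}. Comparable partitions commute. An overgroup of a group with the OB property has the OB property. In a regular group, the partitions into cosets of subgroups $H$ and $K$ commute if and only if $HK=KH$.

\subsection{Products of chains}

Let $C=\{0,\ldots,p-1\}$, and order $C^r$ coordinatewise. The \emph{rank} of a point is the sum of its coordinates, and $\eps_l$ is the $l$th unit vector. Let $w_r$ be the number of points of rank $\lfloor\mu\rfloor$, where $\mu=r(p-1)/2$.

By~\cite{btk}, $C^r$ can be partitioned into $w_r$ saturated chains, each symmetric about $\mu$; we fix such a partition. Moreover,
\begin{equation}\label{e:min}
w_r=\sum_{\ell,\lambda}\min(\ell,\lambda),
\end{equation}
where $\ell$ and $\lambda$ run over the sizes of the chains for $C^{r-s}$ and $C^s$. In particular $w_r\le pw_{r-1}$.

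Laplace's method, applied to the Fourier integral for the rank numbers, gives the following standard estimates. First,
\[w_r\sim p^r\sqrt{6/(\pi(p^2-1)r)}.\]
Second, for fixed $\ell\equiv r(p-1)+1\pmod 2$, the number of chains of size $\ell$ is $\Theta(w_r/r)$. So a rank at bounded distance from $\mu$ contains $w_r(1-O(1/r))$ points.

Choose one of the $w_r$ chains at random, extend it in a fixed way to a maximal chain, and apply a random permutation of the coordinates. We call the result the \emph{random chain} $\gamma$. Then
\[\Pr(v\in\gamma)\ge 1/w_r\quad\hbox{for every }v\in C^r.\]
A \emph{class} of $v$ is the set of coordinates in which $v$ takes a given value. Given that $v\in\gamma$, the coordinate in which $v$ differs from its predecessor (or its successor) on $\gamma$ is uniformly distributed within each class. We call $v$ \emph{typical} if all $p$ classes have size at least $r/2p$. The proportion of atypical points is exponentially small in $r$.

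\begin{lemma}\label{l:lym}
Let $J$ be a down-set in $C^r$, and let $v\notin J$ be typical.
\begin{enumerate}
\item Suppose that at most $t$ lower covers of $v$ lie outside $J$, where $t\le r/4p$. Then, with probability at least $(1-2pt/r)/w_r$, the point $v$ is the first point of $\gamma$ outside $J$. The number of such $v$ is at most $w_r(1+O(t/r))$, and at most $4p|J|$.
\item Suppose that at most $r^5$ points below $v$ lie outside $J$. Then, with probability at least $1/2w_r$, the point $v$ is one of the first $5p$ points of $\gamma$ outside $J$. The number of such $v$ is $O(w_r)$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Given $v\in\gamma$, its predecessor lies outside $J$ with probability at most $2pt/r$. The events in question are disjoint, which gives the first bound. For the second, $v$ has at least $r/4p$ lower covers in $J$, and a point has at most $r$ upper covers.

(b) The point $5p$ steps below $v$ on $\gamma$ differs from $v$ in at least six coordinates. So its orbit under the stabiliser of $v$ in $S_r$ has size at least a constant times $r^6$, and it lies in $J$ with conditional probability at least $1/2$. Summing over $v$ gives the bound.
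\end{proof}

Put $\sigma=(p-1)\sqrt{(r\ln r)/2}$. By Hoeffding's inequality, only $O(p^r/r)=o(w_r)$ points have rank at distance $\sigma$ or more from $\mu$. Let $\gamma^-$ and $\gamma^+$ be the points of $\gamma$ of ranks $\lfloor\mu-\sigma\rfloor$ and $\lceil\mu+r^{4/5}\rceil$.

A down-set is \emph{live} if it contains $\gamma^-$, \emph{filled} if it contains $\gamma^+$, and \emph{active} if it is live but not filled. These are random events. A subset of $C^r$ is \emph{small} if it has fewer than $p^r/r^6$ points, and \emph{large} otherwise. We write $S+S'$ for the set of those sums $v+v'$, with $v\in S$ and $v'\in S'$, which lie in $C^r$.

\begin{lemma}\label{l:sum}
Let $S,S',S''$ be down-sets with $S+S'\subseteq S''$.
\begin{enumerate}
\item If $S$ is large then, outside an event of probability $o(1)$ depending only on $S$, the set $S''$ is filled whenever $S'$ is live.
\item If $p=2$ and $\Pr(S\hbox{ live})+\Pr(S'\hbox{ live})\ge1.05$, then $C^r\setminus S''$ is small.
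\item If $p=2$, deleting $O(2^r/r^6)$ points from a down-set changes the probability that it is live by $o(1)$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) It is enough to show that $\gamma^+-\gamma^-\in S$ with probability $1-o(1)$. We use an argument of Bollob\'as and Thomason~\cite{bt}. Let $\mathcal Z$ consist of the sets $Z$ of coordinates for which $S$ contains the vector equal to $p-1$ on $Z$ and to $0$ elsewhere. This family is closed under taking subsets, and a random set of density $1/p$ lies in it with probability at least $r^{-6}$.

Let $t=\lceil\ln^2r\rceil$. The union of $t$ independent random sets of density $1/pt$ has density at most $1/p$. So one such set lies in $\mathcal Z$ with probability at least $r^{-6/t}=1-o(1)$. It almost surely has more than $2r^{4/5}$ elements. The support of $\gamma^+-\gamma^-$ has at most $2r^{4/5}$ elements and is uniformly distributed given its size, so the claim follows.

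(b) Now $\gamma$ is a uniformly random maximal chain of subsets. The complements of the sets outside $S''$ form a down-set $U$. The complement of $\gamma^+$ has smaller rank than $\gamma^-$, so it lies in $S'$ with probability at least $\Pr(S'\hbox{ live})$. Hence the complement of $\gamma^+-\gamma^-$ lies in $S+S'$ with probability at least $0.05$. By the proof of (a), $U$ is not large.

(c) The point $\gamma^-$ is uniformly distributed on a set of size $\Theta(2^rr^{-3/2})$.
\end{proof}

\subsection{Iterated wreath products}

Let $W_k$ be the group of permutations of $\F_p^k$ of the form
\[x_j\mapsto x_j+f_j(x_1,\ldots,x_{j-1})\qquad(1\le j\le k).\]
It is the iterated wreath product of $k$ cyclic groups of order $p$. Let $V_r$ be the space of functions $\F_p^r\to\F_p$. This is the permutation module for $W_r$, and has the monomials $x^v$, $v\in C^r$, as a basis.

Give $x^v$ the \emph{weight} $\|v\|=\sum v_l(2p)^l$. The \emph{leading monomial} of a non-zero function $f$ is its monomial of greatest weight, and $\|f\|$ is that weight. For a subspace $L$, let $\In(L)\subseteq C^r$ be the set of exponents of leading monomials, so that $|\In(L)|=\dim L$. If $f$ and $f'$ have leading exponents $v$ and $v'$ with $v+v'\in C^r$, then $ff'$ has leading exponent $v+v'$.

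A non-identity element of $W_k$ has \emph{level} $j$ if $f_j$ is the first non-zero function. Its \emph{leading position} is then $(j,v)$, where $x^v$ leads $f_j$. We order positions by letting those of later levels be smaller, and by weight within a level. The elements with leading position at most $u$, together with the identity, form a normal subgroup $W_{\le u}$. These subgroups form a series with factors of order~$p$.

\begin{lemma}\label{l:lead}
Let $g\in W_r$ have leading position $(l,a)$, and let $f\in V_r$ have leading exponent $v$. Every monomial of $f\circ g-f$ has weight at most $\|v\|+\|a\|-\|\eps_l\|$. If $v_l\ge1$ and $v+a\in C^r$, then $f\circ g-f$ has leading exponent $v+a-\eps_l$.
\end{lemma}

\begin{proof}
Each term arises from a monomial of $f$ by replacing one or more factors $x_j$, with $j\ge l$, by monomials of $f_j$. A replacement with $j>l$ lowers the weight by more than $(2p)^j/2\ge\|\eps_l\|$. A replacement with $j=l$ lowers it by at least $\|\eps_l\|-\|a\|>0$, with equality only for $x^a$. Reduction using $x^p=x$ also lowers the weight. So the bound is attained only by replacing one factor $x_l$ of $x^v$ by $x^a$, and there are $v_l$ ways to do this.
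\end{proof}

For $G\le W_k$, let $\In(G)$ be its set of leading positions, and put
\[D_j(G)=\{v:(j,v)\in\In(G)\}.\]
Then $|G|=p^{|\In(G)|}$. If $h$ has level $j$ and $j$th function $f$, and $g$ has level $l<j$, then $[g,h]$ has $j$th function $f-f\circ g^{-1}$ and no earlier one. So Lemma~\ref{l:lead} gives:
\begin{equation}\label{e:rule}
a\in D_l,\ \ v\in D_j,\ \ l<j,\ \ v_l\ge1,\ \ v+a\in C^{j-1}\ \Longrightarrow\ v+a-\eps_l\in D_j.
\end{equation}

Call $G$ \emph{full} if every $D_j(G)$ is non-empty. In that case, induction on $j$ using (\ref{e:rule}) shows that each $D_j(G)$ is a down-set, and $G$ is transitive.

Conversely, every transitive $p$-group of degree $p^k$ is conjugate to a full subgroup of $W_k$. To see this, take the orbits of a central subgroup of order $p$, repeat in the group induced on these orbits, and apply the Krasner--Kaloujnine embedding.

\section{History of the Counting Problem}\label{s:hist}

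Pyber~\cite{pyber} conjectured that almost all subgroups of $S_n$ are intransitive. Lucchini~\cite{luc} proved this for prime power degree. Lucchini, Menegazzo and Morigi~\cite{lmm} proved it in general, by showing that there are at most $2^{O(n^2/\sqrt{\log n})}$ transitive groups of degree $n$. In the other direction, the construction of Kov\'acs and Newman~\cite{kn} yields $p^{cn^2/k}$ transitive groups of degree $n=p^k$. Our lower bounds are variants of it. For $p=2$ they use the group $D_8\circ D_8$, which is also extremal in Tracey's bound~\cite{tracey} for the number of generators.

More recently, Roney-Dougal and Tracey~\cite{rt} showed that $S_n$ has $2^{n^2/16+o(n^2)}$ subgroups, and studied a random one. Xia and Zheng~\cite{xz} counted minimally transitive groups of prime power degree. These results do not describe a random transitive group.

The coordinates for $W_k$ go back to Kaloujnine~\cite{kal}. The idea of bounding generating sets by antichains in a product of chains is due to Bryant, Kov\'acs and Robinson~\cite{bkr}. From this point of view, counting submodules is a linear version of Dedekind's problem on antichains. Our greedy arguments follow Kleitman and Winston~\cite{kw}, and the strategy of first approximating an object and then correcting the approximation follows Sapozhenko~\cite{sap}. To carry this out for modules, we use the fact that the number of generators is a supermodular function.

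\section{Permutation Modules}\label{s:mod}

\subsection{Standard modules}

Let $\Gamma$ be a finite $p$-group with a homomorphism onto a full subgroup $T$ of $W_r$. A \emph{standard module} is a finite abelian $p$-group $V$, acted on by $\Gamma$, with an invariant series whose $e$ factors are each isomorphic to $V_r$. Here $e$ is bounded. We put $\omega=ew_r$ and write $\dim$ for $\log_p$ of the order, so that $\dim V=O(\omega\sqrt r)$. The character group of $V$ is also standard.

For a submodule $Y$, put
\[IY=pY+[Y,\Gamma],\qquad d(Y)=\dim Y/IY.\]
Let $(Y:I)$ be the largest submodule $X$ with $IX\le Y$, and let $\langle v\rangle$ be the submodule generated by $v$.

A non-zero element of $V$ has a leading position in the disjoint union of $e$ copies of $C^r$. By Lemma~\ref{l:lead}, $\In(Y)$ is a down-set, and every lower cover of one of its points lies in $\In(IY)$. So $\In(Y)\setminus\In(IY)$ is an antichain, and $d(Y)\le\omega$. The random chain now lies in a randomly chosen copy of $C^r$, and Lemma~\ref{l:lym} holds with $\omega$ in place of $w_r$.

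Since $I(X+Y)=IX+IY$ and $I(X\cap Y)\le IX\cap IY$, we have
\begin{equation}\label{e:super}
d(X+Y)+d(X\cap Y)\ge d(X)+d(Y).
\end{equation}

For a submodule $H$, define
\[\mathcal S(H,t)=\{v\in V:\dim(H+\langle v\rangle)/H\le t\}.\]

\begin{lemma}\label{l:socle}
The set $\mathcal S(H,t)$ consists of at most $p^\beta$ cosets of $H$, where $\beta=O(\omega)$ if $t\le r^4$, and $\beta=\omega(1+O(t/r))$ if $1\le t\le r^{4/5}$.
\end{lemma}

\begin{proof}
Take two members in different cosets. Subtracting an element of $H$ from their difference, we obtain an element with leading position $u\notin\In(H)$. This element lies in $\mathcal S(H,2t)$, so at most $2t$ points below $u$ lie outside $\In(H)$. By Lemma~\ref{l:lym} there are at most $\beta$ possibilities for $u$.

Now reveal the reduced representative of a coset one position at a time, from the top. There is more than one choice only at these $\beta$ positions.
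\end{proof}

We often use the following greedy procedure. Given $H\le M$, adjoin to $H$ elements of $M$ outside $\mathcal S(H,t)$, one at a time, until $M\subseteq\mathcal S(H,t)$. This takes at most $(\dim M/H)/t$ steps, and we call it \emph{$t$-saturating} $H$ in $M$.

In particular, $r^4$-saturating the zero module in $M$ produces one of at most $p^{O(\omega^2/r^3)}$ submodules $H_0$. After that, $\dim M/H_0=O(\omega)$, and an element of $M$ can be specified modulo $H_0$ in $p^{O(\omega)}$ ways.

\subsection{Counting submodules}

\begin{theorem}\label{t:mod}
Let $\kappa\ge0$ be a constant, and let $V$ be a standard module in which every submodule $Y$ has $d(Y)\le(1-\kappa/r)\omega$. Then $V$ has at most $p^N$ submodules, where
\[N=\frac{\omega^2}4-\frac{\kappa\omega^2}{5r}+O(\omega^2r^{-21/20}).\]
\end{theorem}

For a submodule $M$, put
\[m(M)=\max\{d(X):IX\le M\le X\}.\]
If $IM\le F\le M$, then $M/F$ is a subspace of $(F:I)/F$. This space has dimension at most $m(M)$, as we see by taking $X=(F:I)$. So, given $F$ and $m=m(M)$, there are $O(p^{m^2/4})$ choices for $M$. The task is to specify such an $F$ cheaply, and we do so in three lemmas.

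\begin{lemma}\label{l:first}
There is $c>0$ such that at most $p^{\omega^2/4-c\omega^2r^{-2/5}}$ submodules have $m(M)<(1-r^{-3/10})\omega$.
\end{lemma}

\begin{proof}
Take $H_0$ as above, and $\sqrt r$-saturate it in $M$. The result $H$ is one of $p^{O(\omega^2/\sqrt r)}$ submodules, and $M$ lies in a known set of $p^\beta$ cosets of $H$, where $\beta=\omega(1+O(r^{-1/2}))$. Put $F=H+IM$, $a=\dim F/H$ and $d=\dim M/F$.

Suppose that $a\ge\omega r^{-2/5}$. At least a quarter of the $d$-tuples in $M/H$ generate this module. So, given $H$, $a$ and $d$, the number of choices for $M$ is at most
\[4p^{d\beta-d(a+d)}\le4p^{(\beta-a)^2/4}.\]
If instead $a<\omega r^{-2/5}$, there are at most $p^{a\beta}$ choices for $F$, and then $O(p^{m(M)^2/4})$ choices for $M$. Both cases give the stated bound.
\end{proof}

Now fix $m$ with $(1-r^{-3/10})\omega\le m\le\omega$, and put
\[\Delta=\max(\omega-m,\ \omega/r),\qquad\eta=r^{-1/20}.\]

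\begin{lemma}\label{l:approx}
There is a family of $p^{O(\eta\omega^2/r)}$ submodules with the following property. For every submodule $X$ with $d(X)=m$, some member $X^*$ satisfies
\[d(X^*)\ge m,\qquad\dim X^*\le\dim X,\qquad\dim X/(X\cap X^*)=O(\Delta/\eta).\]
\end{lemma}

\begin{proof}
Let $H_0$ be obtained by $r^4$-saturating $0$ in $X$, and put $\mathcal A=\In(X)\setminus\In(IX)$. This antichain has $m$ points, so $\gamma$ misses it with probability at most $\Delta/\omega$.

Call $u\in\In(IX)$ \emph{poor} if it is atypical or has fewer than $r/4p$ upper covers in $\In(X)$. A typical poor point is the last point of $\gamma$ in $\In(X)$ with probability at least $1/2\omega$, and when this happens $\gamma$ misses $\mathcal A$. So there are $O(\Delta)$ poor points. Hence all but $O(\Delta)$ points of $\mathcal A$ are typical and have at most $r/4p$ poor lower covers. Let $v$ be such a point.

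Form a set $Z$ by choosing each point of $\In(X)\setminus\In(H_0)$ independently with probability $20p\eta/r$. Say that a point is \emph{marked} if it has an upper cover in $Z\cup\In(H_0)$. Distinct lower covers of $v$ have no common upper cover except $v$. Even if we ignore $v$, each of them which is not poor is marked with probability at least $4\eta$, and these events are then independent.

Call $v$ \emph{good} if, in each class where $v$ is non-zero, at least a proportion $\eta$ of its lower covers are marked. By Chernoff's bound this fails with probability $O(e^{-c\eta r})$. So we can fix $Z$, of size $O(\eta\omega/r)$, such that all but $O(\Delta)$ points of $\mathcal A$ are good.

Adjoin to $H_0$ one element of $X$ with each leading position in $Z$. There are $p^{O(\eta\omega^2/r)}$ possibilities for the resulting submodule $H_1$. Among the submodules containing $H_1$ with $d\ge m$, choose one of least dimension, in a way depending only on $H_1$ and $m$; call it $X^*$. Since $X$ is a candidate, $\dim X^*\le\dim X$.

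Put $Y=X\cap X^*$. By (\ref{e:super}) we have $d(Y)\ge2m-\omega$, so $\gamma$ misses $\In(Y)\setminus\In(IY)$ with probability at most $2\Delta/\omega$. All marked points lie in $\In(IY)$, because $H_1\le Y$.

Let $R=\mathcal A\setminus\In(Y)$. If $v\in R$ is good then, with probability at least $\eta/\omega$, the chain $\gamma$ passes through $v$ and its predecessor lies in $\In(IY)$. These events are disjoint, and in each of them $\gamma$ misses $\In(Y)\setminus\In(IY)$. Thus $|R|=O(\Delta/\eta)$.

Finally, a chain through a point $u\in\In(X)\setminus\In(Y)$ cannot meet $\mathcal A\setminus R$. Indeed, the points below a member of $\mathcal A\setminus R$ lie in $\In(Y)$, and those above it lie outside $\In(X)$. The probability that $\gamma$ misses $\mathcal A\setminus R$ is $O(\Delta/\eta\omega)$. By Lemma~\ref{l:lym}(b), applied to $\In(H_0)$, each typical $u$ is one of the first $5p$ points of $\gamma$ outside $\In(H_0)$ with probability at least $1/2\omega$. So there are $O(\Delta/\eta)$ points $u$, as required.
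\end{proof}

\begin{lemma}\label{l:correct}
Let $\rho\ge1$, and let $X_1$ be a submodule with $d(X_1)\ge\omega-\rho$. The number of submodules $X_2\ge X_1$ with $d(X_2)\ge\omega-\rho$ and $\dim X_2/X_1\le\rho$ is at most $p^{O(\rho^2+\rho\omega r^{-1/4})}$.
\end{lemma}

\begin{proof}
The hypotheses give $\dim IX_2/IX_1\le2\rho$. Start with $H=IX_1$. As long as some $v\in X_2$ has $\dim(H+I\langle v\rangle)/H>r^{3/4}$, replace $H$ by $H+I\langle v\rangle$. There are at most $2\rho r^{-3/4}$ steps, so there are $p^{O(\rho\omega r^{-1/4})}$ possible outcomes $H$.

Now $X_2$ lies in the set of all $v$ with $\dim(H+I\langle v\rangle)/H\le r^{3/4}$. This set is contained in $\mathcal S(H,r^{3/4}+1)$, and is a union of cosets of $X_1+H$. Since $\dim(X_1+H)/H\ge\omega-3\rho$, Lemma~\ref{l:socle} shows that there are $p^{O(\rho+\omega r^{-1/4})}$ such cosets. At most $\rho$ of them generate $X_2$ over $X_1+H$.
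\end{proof}

\paragraph{Proof of Theorem~\ref{t:mod}}
By Lemma~\ref{l:first}, it is enough to count the submodules with $m(M)=m$, for $m$ in the range fixed above. Choose $X$ with $IX\le M\le X$ and $d(X)=m$. Take $X^*$ from Lemma~\ref{l:approx}, and put $X^+=X+X^*$.

Then $d(X^+)\ge2m-\omega$ by (\ref{e:super}). Both $X$ and $X^*$ have codimension $O(\Delta/\eta)$ in $X^+$, and so $\dim IX^+/IX=O(\Delta/\eta)$.

We apply Lemma~\ref{l:correct} twice, with $\rho=O(\Delta/\eta)$. The first application recovers $X^+$ from $X^*$. The second takes place in the character group, and recovers $(IX)^\perp$ from $(IX^+)^\perp$. It is legitimate because
\[d((IY)^\perp)=\dim(IY:I)/IY\ge d(Y)\]
for every submodule $Y$.

Since $\Delta\le\omega r^{-3/10}$, we have $\rho^2+\rho\omega r^{-1/4}=O(\Delta\omega r^{-1/5})$. So there are $p^{O(\eta\Delta\omega)}$ possibilities for $F=IX$, and $IM\le F\le M$. The logarithm of the number of choices for $M$ is therefore at most
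\[\frac{m^2}4+O(\eta\Delta\omega)\le\frac{\omega^2}4-\frac{\omega(\omega-m)}5+O(\eta\omega^2/r).\]
By hypothesis $\omega-m\ge\kappa\omega/r$. Summing over $m$ completes the proof.\qed

\subsection{The extremal case}

Theorem~\ref{t:mod} always applies with $\kappa=0$. With one exception, we can do better.

\begin{theorem}\label{t:gap}
There is $\kappa>0$ such that, unless $T$ is regular and elementary abelian, every submodule $Y$ of a standard module has $d(Y)\le(1-\kappa/r)\omega$.
\end{theorem}

\begin{proof}
The number $d(Y)$ is at most the sum of the corresponding numbers for the $e$ factors of the series, so we may assume that $V=V_r$. We shall bound $d(Y)$ by the sum (\ref{e:min}), with a saving of at least $1$ for each chain of some bounded size $\ell$. There are $\Theta(w_r/r)$ such chains, so this suffices.

\medskip\noindent\textit{Case 1: $T$ is not regular.} Then some $D_i(T)$ contains a unit vector $\eps_l$. By Lemma~\ref{l:lead}, the set $\In(Y)\setminus\In(IY)$ is still an antichain when we add to the order the relations $v+\eps_l-\eps_i<v$.

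In the coordinates $(v_l,v_i)$, partition $C^2$ into nested hooks, the two smallest being $\{(p-1,0)\}$ and $\{(p-2,0),(p-2,1),(p-1,1)\}$. In the new order these two merge into one chain of size $4$. An antichain meets a product of chains of sizes $\ell$ and $\lambda$ in at most $\min(\ell,\lambda)$ points. So we save $1$ in (\ref{e:min}) for each chain of $C^{r-2}$ of size $\ell\le3$.

\medskip\noindent\textit{Case 2: $T$ is regular, with Frattini subgroup $\Phi\ne1$.} Now $Y$ is a right ideal of $\F_pT$. Choose $N\trianglelefteq T$ of index $p$ in $\Phi$. If $T/N$ has an element of order $p^2$, let $Q/N$ be the subgroup it generates, and put $s=2$. Otherwise $p$ is odd and $T/N$ is non-abelian of exponent $p$; let $Q/N$ be generated by two non-commuting elements, and put $s=3$. In both cases $\Phi<Q$ and $|Q/N|=p^s$.

Refine $T\ge Q>\Phi>N\ge1$ to a chief series, and choose a generator $g_j$ for each factor. Give $g_j$ degree $2$ if it lies outside $Q$, and degree $3$ if it lies in $Q\setminus\Phi$. The generator in $\Phi\setminus N$ has degree $3p$ if $s=2$, and $6$ if $s=3$. Each later generator has $p+1$ times the degree of the one before.

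Then a commutator of two generators involves only generators whose degree exceeds the sum of their degrees, and a $p$th power involves only generators of more than $p$ times the degree. The only exception is the power or commutator which generates $\Phi/N$ inside $Q/N$, where equality holds. By the collection argument of Jennings~\cite{jen}, the ordered monomials in the $g_j-1$ form a basis of $\F_pT$, and their degrees define a filtration. The graded algebra is $A\otimes B$. Here $B$ is a polynomial algebra in $r-s$ variables with $p$th powers set to zero, and
\[A=\F_p[\xi]/(\xi^{p^2})\qquad\hbox{or}\qquad A=\langle\xi_1,\xi_2,\zeta\rangle,\]
where in the second case $\zeta=\xi_1\xi_2-\xi_2\xi_1$ is central and $\xi_1^p=\xi_2^p=\zeta^p=0$.

Passing to the graded ideal does not decrease $d(Y)$, so we may take $Y$ to be a right ideal of $A\otimes B$. Fix a monomial order on $B$. For $u\in C^{r-s}$, let $Y_u\le A$ consist of the coefficients of the monomial $u$ in those elements of $Y$ which involve no smaller monomial. Define $F_u$ from $IY$ in the same way. Then
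\[d(Y)=\sum_u\dim Y_u/F_u,\qquad F_u\ge Y_uJ+Y_{u'},\]
where $J$ is the radical of $A$ and $u'$ is any lower cover of $u$. Consider the contribution of a chain $u_1<\cdots<u_\ell$ to the sum.

If $s=2$, then $A$ is uniserial, and the contribution is at most $\min(\ell,p^2)$. This is at most $\sum_\lambda\min(\ell,\lambda)$, and is strictly less for $\ell\le2$.

If $s=3$, order the monomials $\xi_1^i\xi_2^j\zeta^t$ first by $t$ and then lexicographically. Least monomials then multiply as in the commutative case. So those belonging to $Y_{u_i}$ but not to $F_{u_i}$, for $1\le i\le\ell$, form an antichain in the product of the chain with $C^3$. The contribution is again at most $\sum_\lambda\min(\ell,\lambda)$.

For $\ell=3p-2$ this bound is $p^3=\dim A$. Equality would force $Y_{u_\ell}=A$, $F_{u_1}=0$, and $F_{u_i}=Y_{u_{i-1}}$ for $i>1$, and hence $J^\ell=0$. But $\xi_1^{p-1}\xi_2^{p-1}\zeta^{p-1}$ is a non-zero element of $J^{4p-4}\le J^\ell$. So we save $1$ for each chain of size $3p-2$, which has the right parity since $p$ is odd.
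\end{proof}

\section{Permutation Groups}\label{s:pg}

\subsection{The main theorem}

Let $n=p^k$, and put
\[\delta=\begin{cases}w_{k-1}&\hbox{if $p$ is odd,}\\4w_{k-3}&\hbox{if $p=2$,}\end{cases}
\qquad\hbox{so that}\qquad\frac{\delta^2}4\sim\frac{3}{2\pi p^2(p^2-1)}\cdot\frac{n^2}k.\]

Call a transitive $p$-group \emph{layered} if it has an invariant partition $\Pi$ such that
\begin{itemize}
\item the parts of $\Pi$ have size $p$ if $p$ is odd, and size $2$, $4$ or $8$ if $p=2$;
\item the group induced on the set of parts is regular and elementary abelian;
\item every invariant partition is comparable with $\Pi$.
\end{itemize}

\begin{theorem}\label{t:main}
For each prime $p$ there are positive constants $c,c'$ such that the following hold when $k$ is large and $n=p^k$. Groups may be counted either as subgroups of $S_n$ or up to permutation isomorphism.
\begin{enumerate}
\item The number of transitive groups of degree $n$ is $p^{\delta^2/4+O(n^2/k^{41/20})}$.
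\item The proportion of them without the OB property lies between $p^{-c'n^2/k^2}$ and $p^{-cn^2/k^2}$.
\item All but a proportion $p^{-cn^2/k^2}$ of them have a layered Sylow $p$-subgroup.
\end{enumerate}
The same statements hold for transitive $p$-groups.
\end{theorem}

A layered group of large degree does not have the PB property, because the partitions above $\Pi$ form the subspace lattice of a vector space. The two ways of counting differ by a factor of at most $n!$, which is negligible throughout.

Write $W_k=W_s\wr W_r$, where $r+s=k$. For $A\le W_s$, let $\hat A$ be the direct product of $p^r$ copies of $A$ in the base group. We need the following \emph{local pairs} $Z<A$ of normal subgroups of $W_s$.
\begin{itemize}
\item For $s=1$ and any $p$: $Z=1$ and $A=W_1$.
\item For $p=2$ and $s=2$: either $A=W_2=D_8$ with $Z$ its centre, or $|A|=4$ and $Z=1$.
\item For $p=2$ and $s=3$: $A\cong D_8\circ D_8$ consists of the maps
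\[(x,y,z)\mapsto(x+a,\ y+b_0,\ z+c_0+c_1x+c_2y),\]
and $Z$ is its centre.
\end{itemize}
In each case $A/Z$ is abelian of order $p^e$, with $e=p^{s-1}$. So $\hat A/\hat Z$ is a standard module for any subgroup of $W_k$ whose image in $W_r$ is full, and $\omega=p^{s-1}w_{k-s}\le\delta$.

\begin{prop}\label{p:lower}
There are at least $p^{\lfloor\delta^2/4\rfloor}$ transitive $p$-subgroups of $S_n$. At least $p^{\delta^2/4-O(n^2/k^2)}$ of them do not have the OB property.
\end{prop}

\begin{proof}
Take $s=1$ if $p$ is odd and $s=3$ if $p=2$, and let $T$ be the translation group of $\F_p^r$. Filter $\hat A/\hat Z=(A/Z)\otimes V_r$ by polynomial degree. The middle factor has dimension $\delta$, and $T$ acts trivially on it. Each of its subspaces has a preimage $M\le\hat A$ for which $MT$ is a transitive group. This proves the first statement.

For the second, take $s=1$ and let $T=Q\times T_0$ act regularly. Here $Q$ is non-abelian of order $p^3$, generated by two elements of order $p$, and $T_0$ is elementary abelian. The radical series of $V_r=\F_pQ\otimes\F_pT_0$ has a factor of dimension at least $p^3w_{r-3}(1-O(1/k))\ge\delta(1-O(1/k))$. Its subspaces give transitive groups $MT$ as before. None has the OB property, since two subgroups of order $p$ generating $Q$ do not commute.
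\end{proof}

\subsection{Slices}

Let $G\le W_k$ be full. Call $G$ \emph{thin} if $|D_j(G)|\le n/k^5$ for all $j$. A thin group is generated by at most $n/k^4$ elements, and $|W_k|<p^n$. So there are at most $p^{n^2/k^4}$ thin groups.

If $G$ is not thin, let $i$ be the first level with $|D_i(G)|>n/k^5$. Put $r=i-1$ and $s=k-r$, so that $s=O(\log k)$. Let $T$ be the image of $G$ in $W_r$, and $K$ the kernel. Then $|T|\le p^{n/k^4}$.

For $j\ge i$ and $c\in C^{j-i}$, the \emph{slice} $S_{j,c}$ is the down-set
\[S_{j,c}=\{v\in C^r:(v,c)\in D_j(G)\}.\]
We index the coordinates of $c$ by $i,\ldots,j-1$. Every slice of level $j$ is contained in $S_{j,0}$, and the only slice of level $i$ is large. By (\ref{e:rule}),
\begin{equation}\label{e:slice}
S_{l,0}+S_{j,c}\subseteq S_{j,c-\eps_l}\qquad\hbox{if $i\le l<j$ and $c_l\ge1$.}
\end{equation}
The \emph{activity} of $G$ is the expected number of slices which are large and active, divided by $p^{s-1}$.

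\begin{prop}\label{p:act}
At most $p^{0.99\delta^2/4}$ full groups are thin or have activity at most $0.99$.
\end{prop}

\begin{proof}
Put $w=w_{k-1}\le\delta$ and $\tau=k^{3/4}$. Fix $\In(G)$; there are at most $2^n$ possibilities. We may assume that $G$ is not thin.

Start with a full subgroup $H$ of $G$ generated by $k$ elements. Adjoin elements $g\in G$ with $|\langle H,g\rangle:H|>p^{k^4}$ for as long as possible; this takes at most $n/k^4$ steps. Each $D_j(\langle H,g\rangle)$ is a down-set, so any point of $D_j(G)$ now has at most $k^4$ points outside $D_j(H)$ below it. By Lemma~\ref{l:lym}(b), applied to the levels $j>k/2$, we have $|G:H|=p^{O(w)}$.

Now repeat the process with $\tau$ in place of $k^4$. This takes $O(w/\tau)$ steps, so there are $p^{o(w^2)}$ possibilities for the final group $H$.

For $g\in W_k$, put $\ell(g)=\log_p|H:H\cap H^g|$. This function is subadditive, is constant on double cosets of $H$, and has $\ell(g^{-1})=\ell(g)$. Since $|HgH|\le|\langle H,g\rangle|$, the group $G$ lies in
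\[\mathcal S=\{g\in W_k:\ell(g)\le\tau\}.\]
Let $\beta$ be the number of positions $(j,v)\notin\In(H)$ for which at most $2\tau$ lower covers of $v$ lie outside $D_j(H)$. We claim that $\mathcal S$ consists of at most $p^\beta$ left cosets of $H$.

Follow these cosets down the series of subgroups $W_{\le u}H$, whose successive indices are $1$ or $p$. If the cosets of $g$ and $g'$ separate at $u=(j,v)$, then $u\notin\In(H)$, and $g^{-1}g'H$ contains an element $h$ with leading position $u$. Now $\ell(h)\le2\tau$, so $\{x\in H:x^h\in H\}$ has index at most $p^{2\tau}$ in $H$. For all but $2\tau$ levels $l$, this subgroup therefore contains an element $x$ with leading position $(l,0)$. If $l<j$ and $v_l\ge1$, then $[x,h]\in H$ has leading position $(j,v-\eps_l)$. So $u$ is one of the $\beta$ positions, and the claim follows.

If $|G:H|=p^d$, then at least a quarter of the $d$-tuples of cosets of $H$ in $G$ generate $G$ together with $H$. So, given $H$ and $d$, there are at most $4p^{d\beta-d^2}\le4p^{\beta^2/4}$ groups $G$.

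It remains to bound $\beta$. By the last bound in Lemma~\ref{l:lym}(a), the levels before $i$ and the small slices contribute $o(w)$ in all. Consider a large slice $S$ of $G$, and the corresponding down-set $S'\subseteq S$ for $H$. Apart from $o(w_r)$ exceptions, a point $v$ counted by $\beta$ in this slice is typical and has rank within $\sigma$ of $\mu$. It is then the first point of $\gamma$ outside $S'$ with probability at least $(1-o(1))/w_r$.

When this happens, $\gamma^-\in S'\subseteq S$. Also $\gamma^+\notin S$, since more than $\tau$ points below $\gamma^+$ lie outside $S'$. So $S$ is active. Summing over the $O(p^{s-1})$ slices gives
\[\beta\le(0.99+o(1))p^{s-1}w_r=(0.99+o(1))w,\]
and the result follows.
\end{proof}

\subsection{Groups of high activity}

\begin{prop}\label{p:struct}
Let $G$ be full and not thin, with activity greater than $0.99$. Then $s=1$ if $p$ is odd, and $s\le3$ if $p=2$. Each slice $S_{j,0}$ is live with probability at least $0.9$. For some local pair, both $|G:G\cap\hat A|$ and $|\hat Z:G\cap\hat Z|$ are $p^{O(n/k^4)}$.
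\end{prop}

\begin{proof}
Apply Lemma~\ref{l:sum}(a) to (\ref{e:slice}). It shows that, if $S_{l,0}$ is large, then outside an event of probability $o(1)$,
\begin{equation}\label{e:fill}
S_{j,c}\hbox{ live}\ \Longrightarrow\ S_{j,c-\eps_l}\hbox{ filled}\qquad(j>l,\ c_l\ge1).
\end{equation}
Take $l=i$. Among $p$ slices differing only in the coordinate $c_i$, at most one is active. So the number of active slices is at most
\[1+(1+p+\cdots+p^{s-2}).\]
If $p$ is odd and $s\ge2$, this is at most $\frac23p^{s-1}$, which is too few. If $p=2$ it equals $2^{s-1}$, so the bound must be nearly attained.

Suppose that $p=2$ and $s\ge4$. Then $S_{k-2,0}$ and $S_{k-1,0}$ are large, or we would lose at least $2^{s-4}$ from the total. By (\ref{e:fill}), the active slices of level $k$ form antichains in the three coordinates $c_i,c_{k-2},c_{k-1}$. So there are at most $3\cdot2^{s-4}$ of them instead of $4\cdot2^{s-4}$, and again we lose $2^{s-4}$. Hence $s\le3$.

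Each level now has a large active slice with probability at least $0.95$, which gives the assertion about $S_{j,0}$. If $s=1$ there is nothing more to prove, so let $p=2$. We call a submodule $L$ of $V_r$ small, large or live if $\In(L)$ is.

\medskip\noindent\textit{Case $s=3$.} An element of $K$ acts on the last three coordinates by
\[(x,y,z)\mapsto(x+a,\ \ y+b_0+b_1x,\ \ z+c_0+c_1x+c_2y+c_3xy),\]
with coefficients in $V_r$. Write $S(a),S(b_0),\ldots,S(c_3)$ for the corresponding slices.

Both $S(a)$ and $S(b_0)$ are large, so the active slices of level $k$ form an antichain in $C^2$. Their expected number is at least $1.95$. Hence $S(c_1)$ and $S(c_2)$ are both active with probability at least $0.94$. Since $S(a)+S(c_1)\subseteq S(c_0)$, Lemma~\ref{l:sum}(b) shows that $S(c_0)$ has small complement. This is the assertion about $\hat Z$.

The maps $a,b_1,c_3$ are homomorphisms on $K$, and $K\cap\hat A=\ker b_1\cap\ker c_3$. We shall use the following observation three times. Let $L,L'$ be submodules of $V_r$ with $\In(L)+\In(L')$ contained in $S(c_1)$ or in $S(c_2)$. If $L'$ is live with probability at least $0.9$, then $L$ is small. For otherwise that slice would be filled with probability at least $0.89$, by Lemma~\ref{l:sum}(a).

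First, let $g\in K$, and let $g'$ have level $k$ and $c_3'=0$. Their commutator has level at least $k$, with $c_3=c_2=0$ and coefficient of $x$ equal to $b_1c_2'$. So $\In(b_1(K))+S(c_2)\subseteq S(c_1)$, and $b_1(K)$ is small.

Put $K_1=\ker b_1$. The commutator of $g,g'\in K_1$ fixes $x$ and $y$, and adds to $z$ the function
\[(c_3a'+c_3'a)\,y+(c_3b_0'+c_3'b_0)\,x+(\hbox{an element of }V_r).\]
Let $K_2$ be the kernel of $a$ on $K_1$. Taking $g\in K_2$ gives
\[\In(c_3(K_2))+\In(a(K_1))\subseteq S(c_2).\]
Here $\In(a(K_1))$ is $S(a)$ with a small set deleted. So $c_3(K_2)$ is small, by Lemma~\ref{l:sum}(c) and the observation.

Let $K_3$ be the kernel of $c_3$ on $K_2$. Taking $g'\in K_3$ gives
\[\In(c_3(K_1))+\In(b_0(K_3))\subseteq S(c_1).\]
Here $\In(b_0(K_3))$ is $S(b_0)$ with a small set deleted. So $c_3(K_1)$ is small, and $|K:K\cap\hat A|\le2^{O(n/k^6)}$.

\medskip\noindent\textit{Case $s=2$.} Now $K$ acts by $(y,z)\mapsto(y+b,\ z+c_0+c_1y)$, and $S(b)$ is live with probability at least $0.97$. If $S(c_1)$ is live with probability at least $0.1$, then $S(c_0)$ has small complement by Lemma~\ref{l:sum}(b), and we take $A=D_8$.

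Otherwise $S(c_0)$ is active with probability at least $0.87$. We show that one of the homomorphisms $c_1$ and $c_1+b$ has small image. This is enough, since their kernels on $K$ have the form $K\cap\hat A$ with $|A|=4$.

Let $f$ be either of these homomorphisms, and let $U$ be the module of pairs $(b,f)$ arising from $K$. Commutators in $K$ have $b=c_1=0$ and $c_0=bf'+b'f$. For $\nu\in\mathbb Z+\frac12$, define two sets of exponents:
\begin{itemize}
\item $B_\nu$ consists of the leading exponents of $b$ in pairs with $\|b\|>\|f\|+\nu$;
\item $F_\nu$ consists of the leading exponents of $f$ in pairs with $\|b\|<\|f\|+\nu$.
\end{itemize}
Here the zero function has weight $-\infty$. These sets are down-sets, by Lemma~\ref{l:lead}, and $|B_\nu|+|F_\nu|=\dim U$. The commutator formula gives $B_\nu+F_\nu\subseteq S(c_0)$. So, by Lemma~\ref{l:sum}(a),
\begin{equation}\label{e:BF}
\hbox{if $F_\nu$ is large, then }\Pr(B_\nu\hbox{ live})<0.2.
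\end{equation}

As $\nu$ increases, $B_\nu$ shrinks and $F_\nu$ grows. For very negative $\nu$ we have $B_\nu=S(b)$, so $F_\nu$ is small. For very positive $\nu$ we have $F_\nu=\In(f(K))$.

Suppose that $f(K)$ is large, and take the least $\nu$ for which $F_\nu$ is large. Then $B_{\nu-1}$ is $S(b)$ with a small set deleted, so it is live with probability at least $0.96$. Each $v\in B_{\nu-1}\setminus B_\nu$ satisfies $\|v\|-\|u\|=\nu-\frac12$ for some $u\in C^r$. This equation determines the vector $v-u$. If $\nu\ne\frac12$, that vector is non-zero, so all such $v$ agree in some coordinate. Then $B_\nu$ is live with probability at least $0.46-o(1)$, contrary to (\ref{e:BF}). Thus $\nu=\frac12$.

Suppose that this happens for both choices of $f$. The set $B_{-1/2}$ is the same for both. It is the union of the two sets $B_{1/2}$, because if $b\ne0$ and $\|c_1\|\le\|b\|$ then one of $c_1$ and $c_1+b$ has smaller weight than $b$. So one of these two sets is live with probability at least $0.48$, again contrary to (\ref{e:BF}).
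\end{proof}

\begin{prop}\label{p:layer}
Let $G$ be as in Proposition~\ref{p:struct}, and suppose that $T$ is regular and elementary abelian. Then $G$ is layered and has the OB property.
\end{prop}

\begin{proof}
Let $\Pi$ be the partition defined by the first $r$ coordinates. For $j\ge i$, let $L_j\le V_r$ consist of the functions of $x_1,\ldots,x_r$ alone which occur as $f_j$ in elements of $G$ fixing the first $j-1$ coordinates. This is a $T$-module containing the constants, and $\In(L_j)=S_{j,0}$.

We claim that $L_j$ separates the parts of $\Pi$. If not then, as $T$ is regular and abelian, some non-identity element of $T$ fixes $L_j$ pointwise. Its leading position has the form $(l,0)$. By Lemma~\ref{l:lead}, every $v\in S_{j,0}$ has $v_l=0$. But the rank of $\gamma^-$ shows that at most $r/2+o(r)$ of its coordinates are zero. By symmetry, $S_{j,0}$ is live with probability at most $\frac12+o(1)$, a contradiction.

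Let $\alpha$ and $\beta$ be points in different parts of $\Pi$. For each $j\ge i$, there is an element of $G$ of level $j$ whose function $f_j$ is $0$ on the part of $\alpha$ and $1$ on the part of $\beta$. Since $G$ is full, we can multiply it by elements of later levels so that it fixes $\alpha$. These elements generate a group transitive on the part of $\beta$. So a block containing $\alpha$ and $\beta$ contains that whole part. Hence every invariant partition is comparable with $\Pi$, and $G$ is layered.

The partitions above $\Pi$ commute because $T$ is abelian. Those below $\Pi$ commute provided that the group induced on a part has the OB property. This is clear if the part has size $p$ or $4$.

If it has size $8$, then the slices $S(c_0),S(c_1),S(c_2)$ are non-empty. So the induced group contains $z\mapsto z+f$ for every affine function $f$ of $x$ and $y$. These functions separate points, so every invariant partition other than equality lies above the partition defined by $(x,y)$. This reduces us to degree $4$.
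\end{proof}

\subsection{Proof of the main theorem}

The last lemma passes from $p$-groups to all groups, in the spirit of~\cite{luc}. It is the only place where the Classification of Finite Simple Groups is used. We need that finite simple groups are $2$-generated, and that a primitive group of degree $m$ has composition length $O(\log m)$ \cite[Theorem~2.10]{pyber}.

\begin{lemma}\label{l:sylow}
A transitive group $G$ of degree $p^k$ is generated by a Sylow $p$-subgroup $P$ and $O(k)$ further elements.
\end{lemma}

\begin{proof}
The group $P$ is transitive. Take a maximal chain of invariant partitions. The primitive groups induced at its steps have total composition length $O(k)$.

Refine the series of kernels using chief series of these primitive groups. We obtain a normal series of $G$ with $O(k)$ factors. Each factor is an invariant subgroup of a direct product of copies of a chief factor $F$ of a primitive group, with one copy for each part of a partition. Its projection to each copy is trivial or surjective. We cover the factors in turn, starting from the top.

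If $F$ is a $p$-group, then $P$ covers the factor. If $F$ is elementary abelian of order $q^a$ with $q\ne p$, then the direct product is generated by $a$ elements as a $P$-module. By Maschke's theorem, so is the factor. If $F$ is non-abelian, the factor is a subdirect product of non-abelian simple groups. So, if non-trivial, it is a direct product of simple groups permuted transitively by $G$, and two generators for one of them suffice.
\end{proof}

\paragraph{Proof of Theorem~\ref{t:main}}
We first count the groups $G$ of Proposition~\ref{p:struct}. There are boundedly many local pairs, so fix one. Choose $\Gamma\le G$, generated by $O(n/k^4)$ elements, with $\Gamma(G\cap\hat A)=G$. There are $p^{O(n^2/k^4)}$ possibilities for $\Gamma$, and it maps onto $T$.

The group $G\hat Z$ is determined by $\Gamma$ and the submodule $(G\cap\hat A)\hat Z/\hat Z$ of the standard module $\hat A/\hat Z$. Given $G\hat Z$, there are $p^{O(n^2/k^4)}$ possibilities for $G$, since it has index $p^{O(n/k^4)}$ in a $p$-group of order less than $p^n$.

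By Theorem~\ref{t:mod}, there are therefore at most $p^{\delta^2/4+O(n^2/k^{41/20})}$ such groups. By Theorems~\ref{t:mod} and~\ref{t:gap}, there is $c_1>0$ such that $T$ is regular and elementary abelian in all but $p^{\delta^2/4-c_1n^2/k^2}$ of them.

Now apply Propositions~\ref{p:act} and~\ref{p:layer}, and allow a factor $n!$ for conjugation. We find that $S_n$ has at most $p^{\delta^2/4+O(n^2/k^{41/20})}$ transitive $p$-subgroups. For some $c_2>0$, all but $p^{\delta^2/4-c_2n^2/k^2}$ of them are layered and have the OB property.

By Lemma~\ref{l:sylow}, each of them is a Sylow subgroup of at most $(n!)^{O(k)}$ groups, and this factor is negligible. If the Sylow subgroup has the OB property, then so does the group. Comparing these upper bounds with the lower bounds of Proposition~\ref{p:lower} gives all three parts, both for transitive groups and for transitive $p$-groups.\qed

\section{Miscellanea}\label{s:misc}

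\subsection{A remark on small degrees}

The proof needs $k$ to be very large, so it does not account for the particular figures tabulated in~\cite{abc}. It does explain why the exceptions are eventually rare. Apart from a negligible set of groups, the OB property can fail only if the action of a Sylow subgroup on a system of small blocks is not regular and elementary abelian. Any such departure reduces the maximum number of generators of a submodule by a fraction of order at least $1/k$, and the logarithm of the number of groups is quadratic in that number.

\subsection{Some problems}

\qquad 1. Theorem~\ref{t:main} says nothing about degrees which are not prime powers. Does its conclusion hold for $n=m\cdot2^k$ with $m$ a fixed odd number? The case $m=21$ is a natural test, since the non-abelian group of order $21$, acting regularly, does not have the OB property.

\medskip

2. We have shown that almost no transitive $p$-group of degree $p^k$ has the PB property. Is this true for arbitrary transitive groups of that degree, and how many have the property?

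\medskip

3. Can the error term in Theorem~\ref{t:main}(a) be reduced to $O(nk)$?

\end{document}
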